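\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BT}{\mathbb T}
\newcommand{\CD}{\mathcal D}
\newcommand{\CS}{\mathcal S}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\tfkb}{\widetilde{\mathfrak b}}
\newcommand{\fkg}{\mathfrak g}
\newcommand{\fkm}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm U}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Ht}{\mathrm{Ht}}
\newcommand{\tp}{{}^t\!}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
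\numberwithin{equation}{section}

\begin{document}

\title[Archimedean arithmetic transfer for Friedberg--Jacquet cycles]{On arithmetic transfer at the archimedean place for Friedberg--Jacquet cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To compute heights of Friedberg--Jacquet cycles on unitary Shimura varieties by a relative trace formula, one needs an identity at the archimedean place. It should express a star product of Green currents on the complex ball of dimension $2n-1$ as the derivative of an orbital integral on $\GL_{2n}(\BR)\times\BR^n$. We prove such an identity for all $n$, with no correction term, and for all invariant Green currents of rapid decay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the work of Gross and Zagier \cite{GZ}, the height of a Heegner point is compared with the derivative of an $L$-function one place at a time. One family of higher-dimensional analogs of Heegner points comes from the subgroups
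\[
H=\U(n-1,1)\times \U(n)\subset G=\U(2n-1,1).
\]
These define cycles of codimension $n$ on Shimura varieties of dimension $2n-1$, the \emph{Friedberg--Jacquet cycles}. Their heights are expected to give central derivatives of $L$-functions on $\GL_{2n}$. Leslie, Xiao and Zhang \cite{LXZ} introduced a relative trace formula for the corresponding periods, which extends that of Jacquet \cite{J} for $n=1$. Following the strategy of Zhang \cite{Z}, one would like to differentiate this trace formula and compare the result with the height.

This leads to a local problem at each place. At finite places, problems of this kind include the linear arithmetic fundamental lemma of Li \cite{Li} and the arithmetic transfer conjecture of Li and Mihatsch \cite{LM}. The term \emph{arithmetic transfer} is due to Rapoport, Smithling and Zhang \cite{RSZ1}. It refers to a situation with no distinguished test function, in which one asks for a function whose orbital integrals and their first derivatives both take prescribed values. An archimedean place is such a situation, and there the intersection number is a star product of Green currents.

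Less is known at archimedean places than at finite ones. The recent paper \cite{AGC} treats the geometric expansion of archimedean local heights, and points to the archimedean comparison as an outstanding difficulty. For the Jacquet--Rallis trace formula, Mihatsch, Sankaran and Yang have constructed Gaussian test functions \cite{MSY1} and studied transfer for $\GL_2$ \cite{MSY2}, and derivatives of orbital integrals are compared with periods of Green currents in \cite{PDG}. For Friedberg--Jacquet cycles, the case $n=1$ is close to the archimedean calculation in \cite{GZ}, and we know of no result in the literature for $n>1$. In this paper we solve the archimedean arithmetic transfer problem for these cycles, for every $n$.

\smallskip

We describe the result; complete definitions are in \S\S\ref{s:setup}--\ref{s:int}. Let $G'=\GL_{2n}(\BR)$ and $H'=\GL_n(\BR)\times\GL_n(\BR)$. The group $H'\times H'$ acts on pairs $(\gamma,w)\in G'\times\BR^n$, and a regular orbit is determined by a monic polynomial $P_\gamma$ of degree $n$. A Schwartz function $f'$ on $G'\times\BR^n$ has orbital integrals $\Orb(\gamma,w,f',s)$, where $s=(s_1,s_2)\in\BC^2$. Write $\Orb(\gamma,w,f')$ for the value at $s=0$, and $\partial\!\Orb(\gamma,w,f')$ for the derivative at $0$ along $s_1=s_2$. There is a transfer factor $\omega(\gamma,w)=\pm1$.

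As in \cite{RSZ2}, we call $f'$ a \emph{Gaussian} if it transfers to the constant function $1$ on the compact unitary group and to zero on the other forms. Concretely, $\omega\cdot\Orb(\gamma,w,f')$ must be $1$ when all roots of $P_\gamma$ lie in $(0,1)$, and $0$ on all other regular orbits.

A regular double coset $HgH$ in $G$ is likewise determined by a polynomial $P_g$. It has one root greater than $1$, and its other roots lie in $(0,1)$. Let $\CD$ be the complex ball attached to $G$, and let $Z\subset\CD$ be the ball attached to $H$. For a Green current $\fkg$ of $Z$, set
\[
\Int(g)=\int_{\CD}\fkg*g\fkg .
\]

\begin{theorem}\label{t:intro}
Let $n\geq1$, and let $\fkg$ be an invariant Green current of rapid decay for $Z$. Then there is a Gaussian $f'$ such that
\[
\omega(\gamma,w)\,\partial\!\Orb(\gamma,w,f')=-\Int(g)
\]
for all regular $(\gamma,w)$ and $g$ with $P_\gamma=P_g$. Furthermore, $\partial\!\Orb(\gamma,w,f')=0$ on every regular orbit that comes neither from $G$ nor from the compact unitary group.
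\end{theorem}

We also prove that every Schwartz function on $G$ has a smooth transfer to $G'\times\BR^n$; see Theorem \ref{t:ST}.

\smallskip

The proof has three steps. Let $x$ denote the root of $P=P_g$ which is greater than $1$, and call a function \emph{admissible} if it is of the form $\Psi(P,x)/P'(x)$ with $\Psi$ a Schwartz function. First, we show that $\Int(g)$ is the sum of an exponential integral in $x$ and an admissible function. Second, we write down a Gaussian whose orbital integrals can be evaluated for all $s$, as an average of products of Bessel functions. Its derivative has the right logarithmic singularity at $x=1$, so the two sides of the identity differ by an admissible function. Third, we show that every admissible function is an orbital integral on $G'\times\BR^n$. A device from \cite[\S5.4]{RSZ1} then absorbs this correction term into the test function.

The main difficulty is in the third step. For $n>1$ the denominator $P'(x)$ tends to zero when other roots of $P$ approach $x$ at $1$, so the correction term can have poles, whereas the orbital integrals of our explicit test functions are bounded. We create the poles by applying the center of the enveloping algebra of $G'$. It acts through sums of Legendre operators in the individual roots, and suitable elements annihilate the dependence on all roots but $x$. Nakayama's lemma and the Malgrange preparation theorem then show that enough functions arise in this way. An action of invariant operators is also used to produce transfers in \cite{MSY2}.

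Our results are local, and we do not prove a global height formula. The Gaussian $f'$ depends on $\fkg$. We also do not show that an \emph{arbitrary} Gaussian satisfies the identity up to an orbital integral.

\smallskip

The paper has three parts. Part 1 contains the definitions and the precise statements. Part 2 determines the intersection numbers. In Part 3 we construct the test functions and compare the two sides.

\subsection*{Notation}
For a smooth real affine variety $Y$, we write $\CS(Y)$ for its space of Schwartz functions. We use that Schwartz functions extend from closed smooth subvarieties, and that integration over an algebraic subgroup maps the Schwartz space of a group onto that of the quotient \cite{AG1}, \cite[App.~B]{AG2}. Haar measures are fixed once and for all. We put
\[
E_1(y)=\int_y^\infty e^{-u}\,\frac{du}{u},\qquad
\Delta(x_1,\dots,x_m)=\prod_{i<j}(x_j-x_i),\qquad
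d^c=\frac{i}{4\pi}(\bar\partial-\partial).
\]

\part{The statements}

\section{Group-theoretic setup and orbit matching}\label{s:setup}

\subsection{The space of invariants}
Let $\fkb$ be the real affine space of monic polynomials $P(X)$ of degree $n$. We call $P$ \emph{regular} if it is separable and $P(0)P(1)\neq0$. Let $\fkb_q$ be the set of regular $P$ with $n$ real roots, exactly $q$ of which lie outside $[0,1]$. For $P\in\fkb_1$ we always denote this root by $x=x(P)$. We write $\fkb_1=\fkb_+\amalg\fkb_-$, according as $x>1$ or $x<0$. The involution $P^\vee(X)=(-1)^nP(1-X)$ interchanges $\fkb_+$ and $\fkb_-$.

Let
\[
\tfkb=\{\,(P,x)\in\fkb\times\BR\mid P(x)=0\,\}.
\]
Writing $P=(X-x)P_x$, we identify $\tfkb$ with $\BR^n$ by means of $x$ and the coefficients of $P_x$. Note that $P'(x)=P_x(x)$. For $P\in\fkb_1$, the point $(P,x(P))$ lies in the closed set
\[
\Sigma=\{\,(P,x)\in\tfkb\mid x\notin(0,1),\text{ and all roots of $P_x$ lie in }[0,1]\,\}.
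\]

\begin{definition}
A function on $\fkb_1$, or on $\fkb_\pm$, is \emph{admissible} if it has the form $\Psi(P,x)/P'(x)$ with $\Psi\in\CS(\tfkb)$.
\end{definition}

Only the values of $\Psi$ on $\Sigma$ matter, and the coefficients of $P_x$ are bounded there. Multiplying by cutoff functions, we obtain the following facts. A function on $\fkb_1$ is admissible if its restrictions to $\fkb_+$ and $\fkb_-$ are. The involution $P\mapsto P^\vee$ preserves admissibility. Any Schwartz function of $x$ is admissible.

\subsection{Unitary side}
Let $V$ be a complex hermitian space of signature $(2n-1,1)$, and let $W\subset V$ be a positive definite subspace of dimension $n$. Put $G=\U(V)$ and $H=\U(W^\perp)\times\U(W)$. For $g\in G$ write
\[
g|_W=(C,E)\colon W\longrightarrow W^\perp\oplus W,\qquad\text{so that}\quad C^*C+E^*E=1 .
\]
Let $P_g$ be the characteristic polynomial of $E^*E$, and call $g$ regular if $P_g$ is. In this case $C$ is invertible and $C^*C$ has signature $(n-1,1)$. Hence $P_g\in\fkb_+$. By Witt's theorem, $g\mapsto P_g$ is a bijection from the regular double cosets onto $\fkb_+$. In the same way, the regular double cosets of $\U(n)\times\U(n)$ in the compact group $\U(2n)$ are parametrized by $\fkb_0$.

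A regular double coset is closed, and the stabilizer of $g$ in $H\times H$ is compact. For $f\in\CS(G)$ we put
\[
\Orb(g,f)=\int_{H\times H}f(h_1^{-1}gh_2)\,dh_1\,dh_2 .
\]

\subsection{Linear side}
Embed $H'$ block diagonally in $G'$. For $h=(h^+,h^-)\in H'$, put $|h|=|\det h^+/\det h^-|$. Regard $\BR^n$ as the space of row vectors, and let $H'\times H'$ act on $G'\times\BR^n$ by
\[
(\gamma,w)\longmapsto(h_1^{-1}\gamma h_2,\,wh_2^-).
\]
For $\gamma=\left[\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right]$, let $T=T(\gamma)$ be the lower right block of $\gamma^{-1}\diag(0_n,1_n)\gamma$. The action conjugates $T$ by $h_2^-$. Let $P_\gamma$ be the characteristic polynomial of $T$, and let $\delta(\gamma,w)$ be the determinant of the matrix with rows $w,wT,\dots,wT^{n-1}$. We call $(\gamma,w)$ \emph{regular} if $P_\gamma$ is regular and $\delta(\gamma,w)\neq0$.

We have $\det T=\det A\det D/\det\gamma$ and $\det(1-T)=\pm\det B\det C/\det\gamma$. So if $P_\gamma$ is regular, all four blocks are invertible, and $\gamma$ can be brought to the form
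\begin{equation}\label{e:normal}
\begin{bmatrix}1&1\\ 1&T(T-1)^{-1}\end{bmatrix}.
\end{equation}
The stabilizer $\BT$ of $\gamma$ is therefore identified, via $h_2^-$, with $\BR[T]^\times$. The four components of an element of $\BT$ have the same determinant. The group $\BT$ acts simply transitively on the $w$ with $\delta(\gamma,w)\ne0$. Thus a regular orbit is determined by $P_\gamma$.

We say that $(\gamma,w)$ \emph{matches $g$ with sign $+$} if $P_\gamma=P_g$, and \emph{with sign $-$} if $P_\gamma=P_g^\vee$. The second case corresponds to reversing the order of $W$ and $W^\perp$ in one of the two copies of $H$.

\subsection{Orbital integrals}\label{ss:orb}
For $f'\in\CS(G'\times\BR^n)$, $s=(s_1,s_2)\in\BC^2$, and regular $(\gamma,w)$, we consider, as in \cite{LXZ} up to notation,
\begin{equation}\label{e:Z}
\int_{H'\times H'}f'(h_1^{-1}\gamma h_2,wh_2^-)\,|h_1|^{s_1}|h_2|^{s_2}\sgn(\det h_2^+)\,|\det h_2^-|^{s_0}\,dh_1\,dh_2 .
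\end{equation}
The inner integral over $\BT$ is a Tate integral for $\BR[T]$. If $P_\gamma$ has $r_1$ real roots and $r_2$ pairs of non-real roots, its $L$-factor is
\[
\Gamma_P(s_0)=\Gamma_\BR(s_0+1)^{r_1}\Gamma_\BC(s_0)^{r_2},
\]
where $\Gamma_\BR(a)=\pi^{-a/2}\Gamma(a/2)$ and $\Gamma_\BC(a)=2(2\pi)^{-a}\Gamma(a)$. By \eqref{e:normal}, a point $\gamma'$ in the orbit of $\gamma$ is reached by a pair $(h_1,h_2)$ whose size is polynomially bounded in $\|\gamma'\|+\|\gamma'^{-1}\|$, locally uniformly in $\gamma$. Hence \eqref{e:Z} converges for $\mathrm{Re}\,s_0>0$. Its quotient by $\Gamma_P(s_0)$ is entire in $(s_0,s)$ and continuous in $(\gamma,w)$. We define $\Orb(\gamma,w,f',s)$ to be the value of this quotient at $s_0=0$. Note that $\Gamma_P(0)=1$ if $r_2=0$, and that $\Gamma_P$ has a pole at $0$ otherwise.

We take the transfer factor
\[
\omega(\gamma,w)=\sgn\bigl(\det A\cdot\det B\cdot\delta(\gamma,w)\bigr),
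\]
which transforms by $\sgn(\det h_2^+)$. Then $\omega(\gamma,w)\Orb(\gamma,w,f',0)$ depends only on $P=P_\gamma$, and we denote it by $\Orb(P,f')$. Thus $f'$ is a Gaussian if and only if $\Orb(\,\cdot\,,f')$ is the characteristic function of $\fkb_0$.

If $\theta$ is a polynomial or a Schwartz function on $\fkb$, we write $\theta f'$ for the Schwartz function $\theta(P_\gamma)f'(\gamma,w)$. Clearly $\Orb(P,\theta f')=\theta(P)\Orb(P,f')$.

\section{Intersection numbers}\label{s:int}

Let $\CD$ be the space of negative lines in $V$. For $0\neq y\in V$ and $z=\BC v\in\CD$, put
\[
R(y,z)=\frac{|(y,v)|^2}{|(v,v)|},\qquad \xi(y)=E_1\bigl(R(y,\cdot)\bigr).
\]
This is Kudla's Green function \cite{K,Liu} for the divisor $Z(y)=\{R(y,\cdot)=0\}$, which is empty unless $(y,y)>0$. We have $dd^c\xi(y)+\delta_{Z(y)}=\varphi(y)$, where $\varphi(y)$ is the smooth form
\begin{equation}\label{e:KM}
\varphi(y)=e^{-R}\,(dR\wedge d^c\log R-\Omega),\qquad\Omega=-dd^c\log|(v,v)| .
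\end{equation}
For a basis $y_1,\dots,y_{2n}$ of $V$, the integral of the star product $\xi(y_1)*\dots*\xi(y_{2n})$ is
\begin{equation}\label{e:Ht}
\Ht(y_1,\dots,y_{2n})=\sum_{k=1}^{2n}\int_{Z(y_1)\cap\dots\cap Z(y_{k-1})}\xi(y_k)\,\varphi(y_{k+1})\wedge\dots\wedge\varphi(y_{2n}).
\end{equation}
We need the following invariance property.

\begin{theorem}[Liu {\cite[\S4]{Liu}}; see also \cite{GS}]\label{t:Liu}
The integrals in \eqref{e:Ht} converge, and their sum depends only on the eigenvalues of the Gram matrix $\bigl((y_i,y_j)\bigr)$. \qed
\end{theorem}

Now let $Z\subset\CD$ be the set of negative lines in $W^\perp$. Fix an orthonormal basis $e_1,\dots,e_n$ of $W$. Then $\fkg_0=\xi(e_1)*\dots*\xi(e_n)$ is a Green current for $Z$, with associated form $\varphi_0=\varphi(e_1)\wedge\dots\wedge\varphi(e_n)$.

Fix $z_0\in\CD$. We say that an $H$-invariant form $\alpha$ on $\CD$ is \emph{of rapid decay} if $g\mapsto(g^*\alpha)(z_0)$ is a Schwartz function on $H\backslash G$. This property is preserved by $dd^c$. The Kudla--Millson form $\varphi_0$ is $H$-invariant \cite{KM}. It is of rapid decay, since $(g^*\varphi_0)(z_0)$ is a polynomial in the frame $(g^{-1}e_i)$ times $\exp(-\sum_iR(g^{-1}e_i,z_0))$.

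Two Green currents for the same cycle differ by a smooth form, modulo the images of $\partial$ and $\bar\partial$ \cite{GiS}. This suggests the following definition.

\begin{definition}
An \emph{invariant Green current of rapid decay} for $Z$ is a current $\fkg=\fkg_0+\beta$, where $\beta$ is an $H$-invariant real $(n-1,n-1)$-form of rapid decay. For regular $g\in G$ we put
\begin{equation}\label{e:Int}
\Int(g)=\Ht(e_1,\dots,e_n,ge_1,\dots,ge_n)+\int_\CD\bigl(\beta\wedge g\varphi_0+\varphi_0\wedge g\beta+\beta\wedge dd^c(g\beta)\bigr).
\end{equation}
\end{definition}

The right-hand side is the bilinear expansion of $\int_\CD\fkg*g\fkg$. The last integral converges by Corollary \ref{c:beta} below.

\section{Main results}

\begin{theorem}[Arithmetic transfer]\label{t:AT}
Let $n\geq1$, and let $\fkg$ be an invariant Green current of rapid decay for $Z$. There is a Gaussian $f'\in\CS(G'\times\BR^n)$ with the following properties, for regular $(\gamma,w)$ and $s\to0$.
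\begin{enumerate}
\item[(i)] If $(\gamma,w)$ matches $g\in G$ with sign $\pm$, then
\[
\omega(\gamma,w)\Orb(\gamma,w,f',s)=-\frac{s_1\pm s_2}{2}\,\Int(g)+O(|s|^2).
\]
\item[(ii)] If $P_\gamma\notin\fkb_0\cup\fkb_1$, then $\Orb(\gamma,w,f',s)=O(|s|^2)$.
\end{enumerate}
\end{theorem}

Theorem \ref{t:intro} is the case $s_1=s_2$.

\begin{theorem}[Smooth transfer]\label{t:ST}
For every $f\in\CS(G)$ there is an $f'\in\CS(G'\times\BR^n)$ such that $\Orb(P_g,f')=\Orb(g,f)$ for all regular $g$, and $\Orb(P,f')=0$ for all regular $P\notin\fkb_+$.
\end{theorem}

Both theorems are proved in \S\ref{s:comp}.

\part{Geometric side}

In this part we determine $\Int(g)$ up to an admissible function.

\section{Explicit calculation for Kudla's current}

The height $\Ht$ is known to be the derivative of a Whittaker function \cite{Liu}. We need a more elementary expression for it.

\begin{proposition}\label{p:Ht}
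Let $m=2n-1$. Suppose that the Gram matrix of $y_1,\dots,y_{2n}$ has eigenvalues $-\tau<0$ and $t_1,\dots,t_m>0$, and put $\Pi(u)=\prod_i(u+t_i)$. Then
\[
\Ht(y_1,\dots,y_{2n})=\frac{e^{-\tau}}{\Pi(\tau)}\int_0^\infty\frac{\Pi(-y)}{y+\tau}\,e^{-y}\,dy .
\]
\end{proposition}

\begin{proof}
By Theorem \ref{t:Liu} we may assume that the basis is orthogonal, with norms $-\tau,t_1,\dots,t_m$ in this order. Then $Z(y_1)$ is empty, and only the term $k=1$ of \eqref{e:Ht} remains. The basis identifies $\CD$ with the unit ball in $\BC^m$. Put $\rho_i=|z_i|^2/(1-|z|^2)$ and $\theta_i=(\arg z_i)/2\pi$. Then
\[
R(y_1,z)=\tau\Bigl(1+\sum\rho_i\Bigr),\qquad R(y_{i+1},z)=t_i\rho_i,
\]
\[
d^c\log\rho_i=d\theta_i+\sum_j\rho_j\,d\theta_j,\qquad\Omega=\sum_jd\rho_j\wedge d\theta_j .
\]
For $I\subset\{1,\dots,m\}$ and $k=m-|I|$, it follows that
\[
\bigwedge_{i\in I}(d\rho_i\wedge d^c\log\rho_i)\wedge\Omega^k=k!\,\Bigl(1+\sum_{i\in I}\rho_i\Bigr)\bigwedge_{j=1}^m(d\rho_j\wedge d\theta_j).
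\]
Write $\xi(y_1)=\int_\tau^\infty e^{-u(1+\sum\rho_i)}\,du/u$, expand the product of the forms \eqref{e:KM}, and integrate over $\rho_i>0$. We obtain $\Ht=\int_\tau^\infty J(u)\,du/u$, where
\[
J(u)=\frac{e^{-u}}{\Pi(u)}\sum_I(-1)^kk!\prod_{i\in I}t_i\cdot\Bigl(1+\sum_{i\in I}\frac1{u+t_i}\Bigr).
\]
Now use $k!=\int_0^\infty y^ke^{-y}\,dy$ and
\[
\frac{t_i}{(t_i-y)(u+t_i)}=\frac1{y+u}\Bigl(\frac y{t_i-y}+\frac u{u+t_i}\Bigr).
\]
This gives
\[
J(u)=\frac{e^{-u}}{\Pi(u)}\int_0^\infty\Bigl(\Pi(-y)+\frac{y\,\Pi'(-y)}{y+u}+\frac{u\,\Pi'(u)}{\Pi(u)}\cdot\frac{\Pi(-y)}{y+u}\Bigr)e^{-y}\,dy .
\]
Let $F(\tau)$ be the right-hand side of the asserted formula. Differentiating under the integral sign, we find
\[
J(u)+uF'(u)=-\frac{e^{-u}}{\Pi(u)}\int_0^\infty\frac d{dy}\Bigl(\frac{y\,\Pi(-y)}{y+u}\,e^{-y}\Bigr)dy=0 .
\]
Since $F(u)\to0$ as $u\to\infty$, the proposition follows.
\end{proof}

\begin{corollary}\label{c:Kudla}
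The function $\Ht(e_1,\dots,e_n,ge_1,\dots,ge_n)-E_1(\sqrt x-1)$ of $P=P_g\in\fkb_+$ is admissible.
\end{corollary}

\begin{proof}
The Gram matrix is $\left[\begin{smallmatrix}1&E\\ E^*&1\end{smallmatrix}\right]$. Its eigenvalues are $1\pm\sqrt{x_i}$, where $x_i$ runs through the roots of $P$. Hence
\[
\tau=\sqrt x-1,\qquad\Pi(u)=(u+1+\sqrt x)\,P_x\bigl((u+1)^2\bigr),\qquad\Pi(\tau)=2\sqrt x\,P'(x).
\]
Since $E_1(\tau)=e^{-\tau}\int_0^\infty e^{-y}\,dy/(y+\tau)$, the function in question equals
\begin{equation}\label{e:pole}
\frac{e^{1-\sqrt x}}{2\sqrt x\,P'(x)}\int_0^\infty\frac{\Pi(-y)-\Pi(\tau)}{y+\tau}\,e^{-y}\,dy .
\end{equation}
The integral is a polynomial in $\sqrt x$ and the coefficients of $P_x$.
\end{proof}

\begin{remark}
The denominator $P'(x)$ does not cancel. For $n=2$, the integral in \eqref{e:pole} tends to $-2$ as $P\to(X-1)^2$.
\end{remark}

\section{Orbital integrals on the unitary group}

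\begin{proposition}\label{p:unitary}
For $f\in\CS(G)$, the function $P_g\mapsto\Orb(g,f)$ on $\fkb_+$ is admissible.
\end{proposition}

\begin{proof}
Identify $W$ with $\BC^n$ and $W^\perp$ with $\BC^{n-1,1}$. Write $C=\left[\begin{smallmatrix}C_+\\ v\end{smallmatrix}\right]$, where $v$ is the last row, and put
\[
S=1-E^*E,\qquad S_+=C_+^*C_+=S+v^*v .
\]
The integral of $f$ over $h_2$ is a Schwartz function of $(C,E)$. We extend it to a Schwartz function $\phi$ on $\mathrm{Hom}(W,V)$. By averaging, we may assume that $\phi$ is invariant under $\U(n-1)\times\U(1)\times\U(n)$ on the left and under $\U(n)$ on the right.

On the variety $C^*C+E^*E=1$, the polynomial invariants of this compact group are generated by the $\tr S^k$ and the $vS^kv^*$. Because
\begin{equation}\label{e:rankone}
\frac{\det(X-S_+)}{\det(X-S)}=1-v(X-S)^{-1}v^*,
\end{equation}
they are also generated by the coefficients of the characteristic polynomials of $S$ and $S_+$. Now a Schwartz function which is invariant under a compact linear group is a Schwartz function of any system of generating invariants \cite[Th.~6.1]{ADR}. Let $t_1,\dots,t_n$ be the eigenvalues of $S$, and let $0,\mu_2,\dots,\mu_n$ be those of $S_+$. Then $\phi=\Phi(t,\mu)$ on our variety, where $\Phi\in\CS(\BR^n\times\BR^{n-1})$ is symmetric in $t$ and in $\mu$.

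We may take $S=\diag(t_i)$ with $t_1=1-x<0<t_2<\dots<t_n$. Up to a constant, $\Orb(g,f)$ is the integral of $\Phi$ over the ball $Z$. The columns of $C$ form an orthogonal basis of $W^\perp$, which gives coordinates $\rho_2,\dots,\rho_n$ on $Z$ as in the proof of Proposition \ref{p:Ht}. The invariant measure becomes $d\rho_2\cdots d\rho_n$, and $|v_i|^2=t_i\rho_i$ for $i\ge2$. Taking residues in \eqref{e:rankone}, we get
\[
\rho_i=-\frac{\prod_{j=2}^n(t_i-\mu_j)}{\prod_{k\neq i}(t_i-t_k)},\qquad 2\le i\le n.
\]
This is the classical interlacing change of variables, cf.~\cite{Ba}. It identifies the region $\rho_i>0$ with $t_2<\mu_2<t_3<\dots<t_n<\mu_n$, and
\[
d\rho=\frac{\Delta(\mu)\,d\mu}{\Delta(t_2,\dots,t_n)\prod_{i\geq2}(t_i-t_1)} .
\]
The last product is $P'(x)$. Since $\Phi(t,\mu)\Delta(\mu)$ is alternating in $\mu$, enlarging the region to $\prod_i(t_i,\infty)$ does not change the integral. So, up to a constant,
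\[
P'(x)\Orb(g,f)=\frac1{\Delta(t_2,\dots,t_n)}\int_{t_2}^\infty\!\cdots\!\int_{t_n}^\infty\Phi(t,\mu)\Delta(\mu)\,d\mu .
\]
The integral is a Schwartz function of $t\in\BR^n$, alternating in $t_2,\dots,t_n$. The quotient is therefore a Schwartz function which is symmetric in $t_2,\dots,t_n$. By \cite{ADR} again, it is a Schwartz function of $x$ and $P_x$.
\end{proof}

\begin{corollary}\label{c:beta}
For every invariant Green current of rapid decay, \eqref{e:Int} converges, and the function $\Int(g)-E_1(\sqrt x-1)$ is admissible on $\fkb_+$.
\end{corollary}

\begin{proof}
By Corollary \ref{c:Kudla}, it suffices to treat $\int_\CD\alpha\wedge g\alpha'$, where $\alpha$ and $\alpha'$ are $H$-invariant of rapid decay. Use the surjection $\CS(G)\to\CS(H\backslash G)$, and average over the stabilizer of $z_0$. This gives forms $a$ and $a'$ with Schwartz coefficients on $G$ such that $\alpha=\int_Hha\,dh$ and $\alpha'=\int_Hha'\,dh$. The function $f(g)=\int_\CD a\wedge ga'$ is a sum of convolutions of Schwartz functions, and so lies in $\CS(G)$. Then
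\[
\int_\CD\alpha\wedge g\alpha'=\Orb(g,f).
\]
The interchange of integrals is justified because $\int_\CD|a\wedge ga'|$ also decreases rapidly in $g$. Now apply Proposition \ref{p:unitary}.
\end{proof}

\part{Analytic side}

\section{A family of test functions}

For $\lambda\in\BR$ and $\chi\in C_c^\infty(\BR_{>0})$, define
\begin{align*}
p_\lambda(\gamma)&=\det\bigl((1+\lambda)\,\tp AB-(1-\lambda)\,\tp CD\bigr),\\
F_{\lambda,\chi}(\gamma)&=p_\lambda(\gamma)\,|\det\gamma|^{n-1}\chi(|\det\gamma|)\,e^{-\pi\tr(\tp\gamma\gamma)},\\
f'_{\lambda,\chi}(\gamma,w)&=c\,F_{\lambda,\chi}(\gamma)\,\delta(\gamma,w)\,e^{-\pi|w|^2}.
\end{align*}
Here $c>0$ is a constant depending only on the Haar measures, which is fixed by the next proposition. Clearly $f'_{\lambda,\chi}\in\CS(G'\times\BR^n)$.

Let $K_\nu$ be the modified Bessel function, and put $k(y,\sigma)=\sqrt{2y/\pi}\,K_{(1+\sigma)/2}(y)$. By \cite[10.39.2, 10.38.7]{DLMF},
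\begin{equation}\label{e:k}
k(y,\sigma)=e^{-y}+\tfrac\sigma2\,e^yE_1(2y)+O(\sigma^2).
\end{equation}
Set $\sigma_\pm=s_1\pm s_2$ and
\[
\kappa(x,z,s)=k(2\pi z|x|,\sigma_-)\,k(2\pi z|1-x|,\sigma_+).
\]

\begin{proposition}\label{p:product}
Let $(\gamma,w)$ be regular. If $P_\gamma$ has a non-real root, then $\Orb(\gamma,w,f'_{\lambda,\chi},s)=0$. If $P_\gamma$ has real roots $x_1,\dots,x_n$, put $\epsilon_i=\sgn(x_i(1-x_i))$. Then, for a suitable $c$,
\begin{multline*}
\omega(\gamma,w)\Orb(\gamma,w,f'_{\lambda,\chi},s)=\Bigl|\frac{\det A}{\det D}\Bigr|^{\sigma_-/2}\Bigl|\frac{\det B}{\det C}\Bigr|^{\sigma_+/2}\\
\times\int_{\BR_{>0}^n}\chi(z_1\cdots z_n)\prod_{i=1}^n\frac{(1+\lambda)\kappa(x_i,z_i,-s)+\epsilon_i(1-\lambda)\kappa(x_i,z_i,s)}2\,\frac{dz_i}{z_i}.
\end{multline*}
\end{proposition}

\begin{proof}
\emph{Step 1: the stabilizer.} The action multiplies $\delta$ by $\det h_2^-$. So the integrand of \eqref{e:Z} is the product of
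\[
c\,\delta(\gamma,w)\,F_{\lambda,\chi}(h_1^{-1}\gamma h_2)\sgn(\det h_2)\,|h_1|^{s_1}|h_2|^{s_2},
\]
which is $\BT$-invariant, and of $|\det h_2^-|^{1+s_0}e^{-\pi|wh_2^-|^2}$. The Tate integral of the second factor is holomorphic at $s_0=0$. If $P_\gamma$ has a non-real root, then $\Gamma_P$ has a pole there, and the first assertion follows.

Now let all roots be real. Both sides of the formula transform in the same way under $H'\times H'$. By \eqref{e:normal} we may therefore assume that $A,B,C,D$ are diagonal. Thus $\gamma=(\gamma_i)\in\GL_2(\BR)^n$, where
\[
\gamma_i=\begin{bmatrix}a_i&b_i\\ c_i&d_i\end{bmatrix},\qquad a_id_i=x_i\det\gamma_i,\qquad b_ic_i=(x_i-1)\det\gamma_i .
\]
Writing $\Delta=\Delta(x_1,\dots,x_n)$, we have $\delta(\gamma,w)=\Delta\prod w_i$. At $s_0=0$ the Tate integral is the integral of $e^{-\pi|\cdot|^2}$ over all of $\BR^n$, divided by $\prod|w_i|$. In particular it does not depend on $h_2$. So, up to a positive constant,
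\begin{equation}\label{e:GJ}
\Orb(\gamma,w,f'_{\lambda,\chi},s)=\sgn\delta(\gamma,w)\,|\Delta|\int_{\BT\backslash(H'\times H')}F_{\lambda,\chi}(h_1^{-1}\gamma h_2)\sgn(\det h_2)|h_1|^{s_1}|h_2|^{s_2}.
\end{equation}

\emph{Step 2: the unipotent variables.} Write $h_j=m_jn_jk_j$, with $m_j$ diagonal, $n_j$ upper triangular unipotent, and $k_j\in\mathrm O(n)\times\mathrm O(n)$. The Haar measure is $dm_j\,dn_j\,dk_j$, and the integrand of \eqref{e:GJ} is independent of $k_1$ and $k_2$. Put $\gamma'=m_1^{-1}\gamma m_2$. Then $Y=n_1^{-1}\gamma'n_2-\gamma'$ has four strictly upper triangular blocks.

The map $(n_1^{-1},n_2)\mapsto Y$ is triangular for the grading by distance from the diagonal. In position $(i,j)$, its linear part sends a pair $(u,v)$ of diagonal $2\times2$ matrices to $u\gamma_j'+\gamma_i'v$. This linear map has determinant
\[
\pm(a_j'd_j'b_i'c_i'-a_i'd_i'b_j'c_j')=\pm(x_i-x_j)\det\gamma_i'\det\gamma_j' .
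\]
So $(n_1,n_2)\mapsto Y$ is bijective, with constant Jacobian $|\Delta|\,|\det\gamma'|^{n-1}$. This cancels the same factors in \eqref{e:GJ} and in $F_{\lambda,\chi}$.

We have $\det(\gamma'+Y)=\det\gamma'$, and the exponential is $e^{-\pi\|\gamma'\|^2}e^{-\pi\|Y\|^2}$. The polynomial $p_\lambda$ is linear in each column of its argument, hence of degree at most one in each entry. Its integral against $e^{-\pi\|Y\|^2}dY$ is therefore its value at $Y=0$, namely
\[
\prod_i\bigl((1+\lambda)a_i'b_i'-(1-\lambda)c_i'd_i'\bigr).
\]

\emph{Step 3: the diagonal variables.} We drop the index $i$. On each of the eight components of the orbit of $\gamma_i$, take coordinates $z=|\det\gamma'|>0$ and $u,v\in\BR$ such that
\[
(|a'|,|d'|)=\sqrt{z|x|}\,(e^u,e^{-u}),\qquad(|b'|,|c'|)=\sqrt{z|1-x|}\,(e^v,e^{-v}).
\]
The measure is a constant multiple of $du\,dv\,dz/z$. The characters are
\[
\sgn(\det m_2)=\sgn(ab)\sgn(a'b'),\qquad|m_1|^{s_1}|m_2|^{s_2}=|a/d|^{\sigma_-/2}|b/c|^{\sigma_+/2}e^{-\sigma_-u-\sigma_+v}.
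\]
Furthermore $\|\gamma'\|^2=2z|x|\cosh2u+2z|1-x|\cosh2v$, and
\[
\sgn(a'b')\bigl((1+\lambda)a'b'-(1-\lambda)c'd'\bigr)=z\sqrt{|x(1-x)|}\,\bigl((1+\lambda)e^{u+v}+\epsilon(1-\lambda)e^{-u-v}\bigr).
\]
The formula now follows from $\int_\BR e^{\nu u-y\cosh2u}\,du=K_{\nu/2}(y)=K_{-\nu/2}(y)$.
\end{proof}

At $s=0$, the $i$th factor in Proposition \ref{p:product} is
\begin{equation}\label{e:s0}
e^{-2\pi z_i}\quad\text{if }x_i\in(0,1),\qquad\qquad\lambda\,e^{-2\pi z_i|2x_i-1|}\quad\text{otherwise.}
\end{equation}
Accordingly, for $u>0$ we put
\[
M_\chi(u)=\int_{\BR_{>0}^n}\chi(z_1\cdots z_n)\,e^{-2\pi(uz_1+z_2+\dots+z_n)}\prod_i\frac{dz_i}{z_i}.
\]

\begin{corollary}\label{c:gauss}
Choose $\chi\geq0$ with $M_\chi(1)=1$, and put $f_0'=f'_{0,\chi}$. Then $f_0'$ is a Gaussian, and $\Orb(\gamma,w,f_0',s)=O(|s|^q)$ for $P_\gamma\in\fkb_q$. Modulo $O(|s|^2)$,
\[
-2\,\omega(\gamma,w)\Orb(\gamma,w,f_0',s)\equiv
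\begin{cases}
\sigma_+\Lambda_0(x)+\sigma_-\Lambda_1(x),&P_\gamma\in\fkb_+;\\
\sigma_-\Lambda_0(1-x)+\sigma_+\Lambda_1(1-x),&P_\gamma\in\fkb_-.
\end{cases}
\]
Here $\Lambda_0(x)-E_1(\sqrt x-1)$ and $\Lambda_1(x)$ are restrictions to $(1,\infty)$ of Schwartz functions on $\BR$.
\end{corollary}

\begin{proof}
The first two assertions follow from \eqref{e:s0}. Let $\nu$ be the image, under $y=4\pi z_1$, of the probability measure that defines $M_\chi(1)$. Since $z_1\cdots z_n$ is bounded above and below on the support, $\int y^j\,d\nu$ is finite for every integer $j$. By \eqref{e:k}, the congruence holds with
\[
\Lambda_0(x)=\int E_1\bigl(y(x-1)\bigr)\,d\nu(y),\qquad\Lambda_1(x)=\int e^yE_1(yx)\,d\nu(y).
\]
Put $N(x)=\int e^{-y(x-1)}\,d\nu(y)$. This function is smooth on $[1,\infty)$, it decreases rapidly together with its derivatives, and $N(1)=1$. We have $\Lambda_0'=-N/(x-1)$ and $\Lambda_1'=-N/x$, and both $\Lambda_j$ tend to $0$ at infinity. Hence both decrease rapidly, and $\Lambda_1$ and $\Lambda_0+\log(x-1)$ are smooth on $[1,\infty)$. The function $E_1(\sqrt x-1)+\log(x-1)$ is also smooth there.
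\end{proof}

\begin{corollary}\label{c:phi}
Let $\phi'_\chi=\frac{\partial}{\partial\lambda}f'_{\lambda,\chi}\big|_{\lambda=0}$. Then
\[
\Orb(P,\phi'_\chi)=\begin{cases}M_\chi(|2x-1|),&P\in\fkb_1;\\ 0,&P\text{ regular},\ P\notin\fkb_1.\end{cases}
\]
For every $r\geq0$ there is a $\chi$ such that $M_\chi$ vanishes at $u=1$ to order exactly $r$.
\end{corollary}

\begin{proof}
The formula follows from \eqref{e:s0}. Let $m$ be the $n$-fold multiplicative convolution of $e^{-2\pi z}$. Then $M_\chi(u)=\int\chi(z)m(uz)\,dz/z$, so that
\[
\Bigl(u\frac d{du}\Bigr)^jM_\chi(1)=\int_0^\infty\chi(z)\Bigl(z\frac d{dz}\Bigr)^jm(z)\,\frac{dz}z .
\]
The functions $(z\,d/dz)^jm$ are linearly independent, since their Mellin transforms are $(-a)^j(2\pi)^{-na}\Gamma(a)^n$. Hence any finite jet of $M_\chi$ at $1$ can be prescribed.
\end{proof}

\section{Invariant differential operators}

Let
\[
L=\frac d{dy}\,y(y-1)\,\frac d{dy}.
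\]
The shifted Legendre polynomial $\ell_j$ of degree $j$ on $[0,1]$ satisfies $L\ell_j=j(j+1)\ell_j$. On the open sets $\fkb_q$ we use the roots $x_1,\dots,x_n$ as local coordinates, and we write $L_i$ for $L$ acting on $x_i$.

\begin{proposition}\label{p:radial}
Let $Q$ be a polynomial in one variable. There is a bi-invariant differential operator $\mathsf D_Q$ on $G'$ with the following property. Suppose that $\Orb(\,\cdot\,,f')$ is smooth on the regular set and vanishes at all $P$ with a non-real root. Then the same holds for $\Orb(\,\cdot\,,\mathsf D_Qf')$, and on each $\fkb_q$,
\[
\Orb(\,\cdot\,,\mathsf D_Qf')=\Delta^{-1}\sum_{i=1}^nQ(L_i)\bigl(\Delta\cdot\Orb(\,\cdot\,,f')\bigr),\qquad\Delta=\Delta(x_1,\dots,x_n).
\]
\end{proposition}

\begin{proof}
Let $\mathsf D_Q$ be the element of the center of the enveloping algebra whose Harish-Chandra image is $\frac12\sum_{k=1}^{2n}Q(l_k^2-\frac14)$. We use the formula of Berezin and Karpelevich \cite{BK,Ho,Ca}. It says that the zonal spherical functions of $\U(2n)/\U(n)\times\U(n)$ are, up to scalars,
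\[
\Delta^{-1}\det\bigl(\ell_{j_k}(x_i)\bigr)_{i,k},\qquad j_1>\dots>j_n\geq0,
\]
where the $x_i$ are the eigenvalues of $T(\gamma)$. The corresponding representation has infinitesimal character $(\pm(j_k+\frac12))_k$. So $\mathsf D_Q$ acts on this function by $\sum_kQ(j_k(j_k+1))$, and so does $\Delta^{-1}\sum_iQ(L_i)\Delta$.

These functions span the polynomials on $\fkb$, and $\U(2n)$ is Zariski dense in $\GL_{2n}(\BC)$. Hence
\begin{equation}\label{e:rad}
\mathsf D_Q\bigl(\theta(P_\gamma)\bigr)=\Bigl(\Delta^{-1}\sum_iQ(L_i)(\Delta\theta)\Bigr)(P_\gamma)
\end{equation}
on $G'$, for every polynomial $\theta$. At a given $\gamma$ with $P_\gamma\in\fkb_q$, both sides depend only on a finite jet of $\theta$. So \eqref{e:rad} holds there for all smooth $\theta$.

Let $\mathsf D_Q$ act on the variable $\gamma$. It commutes with $H'\times H'$. By Fubini's theorem it therefore commutes with forming \eqref{e:Z} at $s=0$, viewed as a distribution on the regular set, when $\mathrm{Re}\,s_0>0$. The factor $\Gamma_P(s_0)$ is locally constant in $P$, so the identity continues to $s_0=0$. Since $\omega$ is locally constant as well, we get
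\[
\Orb(P_\gamma,\mathsf D_Qf')=\mathsf D_Q\bigl(\Orb(P_\gamma,f')\bigr).
\]
The proposition follows from this and \eqref{e:rad}.
\end{proof}

\section{Admissible functions are orbital integrals}

\begin{theorem}\label{t:adm}
Every admissible function on $\fkb_1$, extended by zero to the other regular polynomials, is of the form $\Orb(\,\cdot\,,f')$ with $f'\in\CS(G'\times\BR^n)$.
\end{theorem}

The proof occupies this section. Call $\Psi\in C^\infty(\tfkb)$ \emph{attained} if the conclusion of the theorem holds for $\Psi(P,x)/P'(x)$. The attained functions form a module over $C_c^\infty(\fkb)$, and it contains every function that vanishes on $\Sigma$. We must show that it contains $\CS(\tfkb)$.

\subsection{Some attained functions}
Let $\psi_\chi(y)$ be a smooth function on $\BR$ which equals $M_\chi(|2y-1|)$ for $|2y-1|\geq\frac12$. By Corollary \ref{c:phi}, the function $P'(x)\psi_\chi(x)$ is attained. Put
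\[
d=2n+1,\qquad Q(X)=\prod_{j=0}^{2n}\bigl(X-j(j+1)\bigr).
\]
Then $Q$ is monic of degree $d$, and $Q(L)$ annihilates all polynomials of degree at most $2n$.

\begin{lemma}\label{l:attained}
Let $h$ be a polynomial of degree at most $n+1$. Then the function
\[
\Psi_{h,\chi}(P,x)=Q(L)\Bigl(P(y)\,\frac{h(y)-h(x)}{y-x}\,\psi_\chi(y)\Bigr)\Big|_{y=x},
\]
where $L$ acts on $y$, is attained.
\end{lemma}

\begin{proof}
Let $\theta(P)=\sum_ih(x_i)$, and take $f'=\mathsf D_Q(\theta\phi'_\chi)-\theta\,\mathsf D_Q\phi'_\chi$. By Corollary \ref{c:phi} and Proposition \ref{p:radial}, $\Orb(\,\cdot\,,f')$ vanishes outside $\fkb_1$. On $\fkb_1$, label the roots so that $x_1=x$. The functions $\Delta\psi_\chi(x_1)$ and $\Delta\theta\psi_\chi(x_1)$ are polynomials of degree at most $2n$ in each $x_i$ with $i\geq2$. So only $Q(L_1)$ contributes. Since $\Delta=\pm\Delta(x_2,\dots,x_n)P_x(x_1)$, we find
\[
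P'(x)\Orb(P,f')=Q(L)\bigl(P_x(y)\,(h(y)-h(x))\,\psi_\chi(y)\bigr)\big|_{y=x}=\Psi_{h,\chi}(P,x).\qedhere
\]
\end{proof}

\subsection{Functions of compact support}
Fix $P_0\in\fkb$. Let $\mathcal E$ be the local ring of germs of smooth functions at $P_0$, with maximal ideal $\fkm$. Let $\mathcal M$ be the $\mathcal E$-module of germs of smooth functions on $\tfkb$ along the finite fiber over $P_0$. Then
\begin{equation}\label{e:fiber}
\mathcal M/\fkm\mathcal M=\bigoplus_a\BR[x]/(x-a)^{\mu_a},
\end{equation}
where $a$ runs over the real roots of $P_0$ and $\mu_a$ is the multiplicity. Since this space is finite-dimensional, $\mathcal M$ is finitely generated over $\mathcal E$, by the Malgrange preparation theorem \cite[Ch.~V]{Ma}.

\begin{lemma}\label{l:germ}
Every element of $\mathcal M$ is the germ of an attained function.
\end{lemma}

\begin{proof}
The germs of attained functions form an $\mathcal E$-submodule. By Nakayama's lemma, it suffices to show that they span \eqref{e:fiber}. The summands with $(P_0,a)\notin\Sigma$ are spanned by functions that vanish on $\Sigma$, so we may disregard them.

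Suppose that $(P_0,a)\in\Sigma$ for some $a\notin[0,1]$. Then $a$ is a simple root, and no other point of the fiber lies in $\Sigma$. The corresponding summand is spanned by $P'(x)\psi_\chi(x)$, for any nonzero $\chi\geq0$.

It remains to treat the case that all roots of $P_0$ lie in $[0,1]$. We must then span
\[
\BR[x]/(x-1)^{\mu_1}\oplus\BR[x]/x^{\mu_0},
\]
where $\mu_0$ or $\mu_1$ may be zero. The image of $\Psi_{h,\chi}$ is obtained by replacing $P$ with $P_0$ in its definition.

Let $0\leq j<\mu_1$, and put $r=d+j-\mu_1>0$. By Corollary \ref{c:phi}, we can choose $\chi$ such that $\psi_\chi$ vanishes to order exactly $r$ at both $0$ and $1$. Take $h(y)=y^{n+1}$, and consider
\[
U(y,x)=P_0(y)\,\psi_\chi(y)\,(y^n+y^{n-1}x+\dots+x^n).
\]
At $(1,1)$, the lowest homogeneous term of the Taylor series of $U$ is a nonzero multiple of $(y-1)^{d+j}$. We have
\[
L(y-1)^i=i^2(y-1)^{i-1}+i(i+1)(y-1)^i,
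\]
and $Q$ is monic of degree $d$. So the lowest homogeneous term of $Q(L)U$ is a nonzero multiple of $(y-1)^j$. Hence $Q(L)U|_{y=x}$ vanishes at $x=1$ to order exactly $j$.

At $(0,0)$, the function $U$ vanishes to order at least $\mu_0+r+n$, and $L$ lowers the order by at most one. So $Q(L)U|_{y=x}$ vanishes at $x=0$ to order at least
\[
\mu_0+r+n-d=\mu_0+j+n-\mu_1\geq\mu_0 .
\]
As $j$ varies, we thus obtain a basis of the first summand, with zero component in the second. The symmetry $y\mapsto1-y$ preserves $L$, and it preserves $\psi_\chi$ near $0$ and $1$. So the same argument with $h(y)=(1-y)^{n+1}$ gives the second summand.
\end{proof}

The projection $\tfkb\to\fkb$ is proper. By Lemma \ref{l:germ}, any smooth $\Psi$ therefore agrees with an attained function over some neighborhood of each $P_0$. A partition of unity on $\fkb$ now shows that every $\Psi\in C_c^\infty(\tfkb)$ is attained.

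\subsection{Behavior at infinity}
Let $\Psi\in\CS(\tfkb)$. We may subtract a function that vanishes on $\Sigma$ and a function of compact support. So we may assume that, on the support of $\Psi$, we have $|x|\geq4$ and all complex roots of $P_x$ have absolute value at most $3/2$.

Let $\mathcal U\subset\fkb$ be the open set of polynomials that have one real root $x$ with $|x|>3$, and all other roots of absolute value less than $2$. On $\mathcal U$ we have $|P'(x)|\geq1$. Hence $x$ is a smooth function of $P\in\mathcal U$, with derivatives of polynomial growth. It follows that $\theta(P)=\Psi(P,x)/P'(x)$, extended by zero from $\mathcal U$, is a Schwartz function on $\fkb$.

Choose $\chi$ with $M_\chi(1)=1$. For $P\in\mathcal U$ put $\chi_P(z)=\chi(|2x-1|z)$, so that $M_{\chi_P}(|2x-1|)=1$. Define
\[
f'(\gamma,w)=\theta(P_\gamma)\,\phi'_{\chi_{P_\gamma}}(\gamma,w)
\]
for $P_\gamma\in\mathcal U$, and $f'=0$ elsewhere. On the support of $f'$, the ratio of $|\det\gamma|^{-1}$ to $|x|$ is bounded above and below. So $\theta$ gives rapid decay in $|\det\gamma|^{-1}$, while the exponentials give rapid decay in $\|\gamma\|$ and $|w|$. Differentiation only introduces factors of polynomial growth in these three quantities. Hence $f'$ is a Schwartz function.

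Since $P_\gamma$ is constant on orbits, Corollary \ref{c:phi} applies to each orbit. It shows that $\Orb(P,f')$ equals $\theta(P)$ on $\fkb_1$ and vanishes elsewhere. This completes the proof of Theorem \ref{t:adm}. \qed

\section{Comparison}\label{s:comp}

Theorem \ref{t:ST} follows from Proposition \ref{p:unitary} and Theorem \ref{t:adm}.

\begin{proof}[Proof of Theorem \ref{t:AT}]
We regard $\Int$ as a function on $\fkb_+$. Define two functions on $\fkb_1$ by
\[
\Theta_+(P)=\begin{cases}\Int(P)-\Lambda_0(x),&P\in\fkb_+;\\ -\Lambda_1(1-x),&P\in\fkb_-,\end{cases}
\qquad\qquad\Theta_-(P)=\Theta_+(P^\vee).
\]
They are admissible by Corollaries \ref{c:beta} and \ref{c:gauss}. By Theorem \ref{t:adm}, there are Schwartz functions $f'_\pm$ whose orbital integrals equal $\Theta_\pm$ on $\fkb_1$ and vanish on all other regular orbits.

We turn these values into derivatives as in \cite[\S5.4]{RSZ1}. Let $h=(e^{-1/n}1_n,1_n)\in H'$, so that $|h|=e^{-1}$, and put
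\[
f_\pm^\sharp(\gamma,w)=f'_\pm(h^{-1}\gamma h^{\pm1},w)-f'_\pm(\gamma,w).
\]
A change of variables in \eqref{e:Z} gives
\[
\Orb(\gamma,w,f_\pm^\sharp,s)=(e^{\sigma_\pm}-1)\Orb(\gamma,w,f'_\pm,s).
\]
Now set
\[
f'=f_0'-\tfrac12\bigl(f_+^\sharp+f_-^\sharp\bigr).
\]
At $s=0$ it has the same orbital integrals as $f_0'$, so it is a Gaussian. If $P_\gamma\notin\fkb_0\cup\fkb_1$, then the orbital integrals of all three terms are $O(|s|^2)$; for $f_0'$ this holds by Proposition \ref{p:product} and Corollary \ref{c:gauss}. This proves (ii).

If $P=P_\gamma\in\fkb_+$, then modulo $O(|s|^2)$,
\[
-2\,\omega(\gamma,w)\Orb(\gamma,w,f',s)\equiv\sigma_+\bigl(\Lambda_0(x)+\Theta_+(P)\bigr)+\sigma_-\bigl(\Lambda_1(x)+\Theta_-(P)\bigr)=\sigma_+\Int(P).
\]
If $P\in\fkb_-$, the same computation gives $\sigma_-\Int(P^\vee)$. This proves (i).
\end{proof}

\end{document}
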